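# A short proof of the limit theory for mixed semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed semimartingale is the sum of a continuous Itô semimartingale and a correlated fractional process with Hurst parameter $H$, both with stochastic volatility. Chong, Delerue and Mies [*Ann. Statist.* **53** (2025) 219–244] proved a stable functional central limit theorem for the sample autocovariances of its increments and built rate-optimal estimators on it. We prove this theorem by one short argument that covers every $H\neq\frac12$. Adding the forecasts of all future increments to the sample changes the statistic negligibly. Itô's formula then splits it exactly into a continuous martingale and an integral against a periodic weight. We also give elementary proofs of the failure of the semimartingale property, the limit law of the estimators and the minimax lower bounds, and we correct one assertion about the partially identified regime.

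## 1. Introduction

Let $B$ be a Brownian motion and $B(H)$ a fractional Brownian motion with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$. For $\sigma,\rho>0$, the process
$$Y_t=\sigma B_t+\rho B(H)_t \tag{1.1}$$
is called a mixed fractional Brownian motion. With independent summands, its law is locally equivalent to that of $\sigma B$ when $H>\frac34$ and to that of $\rho B(H)$ when $H<\frac14$; see [4, 22]. Chong, Delerue and Mies [7] discovered that correlation destroys both equivalences. Throughout, we write
$$h=H\wedge\tfrac12,\qquad \overline H=\tfrac12(H+\tfrac12),\qquad K_H=\frac{\Gamma(H+\frac12)}{\sqrt{\sin(\pi H)\Gamma(2H+1)}}.$$

**Theorem 1.1.** *In (1.1), let $B(H)_t=K_H^{-1}\int_{-\infty}^t((t-s)^{H-1/2}-(-s)_+^{H-1/2})\,d\widetilde B_s$, where $(B,\widetilde B)$ is a planar Brownian motion with unit variances and correlation $\lambda$. If $\lambda\ge0$, then $Y$ has the law of*
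$$\sigma W+\Big(\frac{2\lambda\rho\sigma}{K_H(H+\frac12)}\Big)^{1/2}W(\overline H)+\rho W(H),$$
*with independent (fractional) Brownian motions $W$, $W(\overline H)$ and $W(H)$. If $\lambda\ne0$, then on every interval $[0,T]$ the process $Y$ is not a semimartingale, and its law is singular to those of $\sigma B$ and $\rho B(H)$.*

The authors of [7] turn this observation into an estimation theory for models with stochastic volatility. Their main theorem is a central limit theorem (CLT) for sample autocovariances, which they deduce from a CLT for general variation functionals. For $H>\frac12$, the proof truncates the memory on a growing window, introduces a ladder of intermediate scales, and uses Taylor expansions whose order diverges as $H\to\frac12$. For $H<\frac12$, it modifies the multiscale proof for independent components in [6]. We know of no other proof of the theorem. The independent case with constant volatility goes back to [10].

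Our proof needs none of these devices. At time $t$, we append to the observed increments the conditional expectations of all later ones. Each member of the completed sample is a continuous martingale in $t$, so Itô's formula applies to the entire statistic. A single kernel estimate, (5.2) below, controls both the appended terms and the resulting martingale. The only limit theorem we import is the stable CLT for continuous martingales [13].

The completion is a continuous-time form of Gordin's martingale approximation [12]. Phillips and Solo [16] used such an approximation for sample covariances of linear processes, under the discrete analogue of (5.2). Itô's formula is applied to quadratic statistics of rough volatility in [8] and [3]. The latter paper isolates a centering error with mean-zero weights, as our Step 4 does. Obtaining stable limits of discretization errors from their brackets goes back to Rootzén [19]; see [11] for fractional kernels.

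Section 2 states the CLT, Section 3 the result on estimation, and Section 4 the lower bounds. The four theorems carry the same numbers as in [7]. The CLT is proved in Section 5 and the other three in Section 6, and no result of [6] or [7] is used. All assertions of these four theorems in [7] are recovered except Part 5 of their Theorem 3.1. That part is false as printed, and we prove a corrected version (see Remark 6.1). We do not treat the nonquadratic functionals of [7, Appendix A] or the variance estimator of [7, Corollary 3.3]. The symbol $\lesssim$ denotes an inequality up to a constant independent of $n$.

## 2. The central limit theorem for sample autocovariances

Let $B$ be a $d$-dimensional standard Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with the usual conditions. A *mixed semimartingale* is a process
$$Y_t=Y_0+\int_0^ta_s\,ds+\int_0^t\sigma_s\cdot dB_s+\int_0^tg(t-s)\rho_s\cdot dB_s, \tag{2.1}$$
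where $\sigma$ and $\rho$ are $\mathbb R^d$-valued. Put $(v,w)=(\sigma,\rho)$ if $H>\frac12$ and $(v,w)=(\rho,\sigma)$ if $H<\frac12$, so that $v$ belongs to the rougher component.

**Assumption (CLT).**

1. We have $g(t)=K_H^{-1}t_+^{H-1/2}+g_0(t)$, where $g_0\in C^1(\mathbb R)$ vanishes on $(-\infty,0]$.
2. The process $a$ is progressively measurable with locally square-integrable paths. The processes $\sigma$ and $\rho$ are predictable and locally bounded.
3. We have $v_t=v^{(0)}_t+\int_0^t\widetilde v_s\,dB_s$, where $v^{(0)}$ and the matrix-valued process $\widetilde v$ are progressively measurable and locally bounded.
4. For each $T$, there are $\gamma\in(\frac12,1]$ and $K<\infty$ such that, for $s,t\le T$,
$$\mathbb E[1\wedge|v^{(0)}_t-v^{(0)}_s|]\le K|t-s|^\gamma,\qquad \mathbb E[1\wedge|w_t-w_s|]\le K|t-s|^{1/2}.$$

The model of [7, Section 2] is the case $d=3$ with coefficients $(\sigma,0,0)$ and $(\rho,\rho',0)$. As in Assumption (CLT′) of [7], under which the theorem is proved there, the conditions on $\rho$ refer to the whole vector. Unlike [7], we require no continuity of $a$ or $\widetilde v$.

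Fix $r\in\mathbb N$, let $\Delta_n\to0$, and write $\Delta_i^nY=Y_{i\Delta_n}-Y_{(i-1)\Delta_n}$. Define
$$\widehat V^n_{j,t}=\sum_{i=1}^{[t/\Delta_n]-j}\Delta_i^nY\,\Delta_{i+j}^nY,$$
$$\Gamma_j^\alpha=\tfrac12\big(|j+1|^{2\alpha}-2|j|^{2\alpha}+|j-1|^{2\alpha}\big),\qquad \Phi_j^H=\frac{2\,\Gamma_j^{\overline H}}{K_H(H+\frac12)}.$$
Without the index $j$, these symbols denote column vectors indexed by $j=0,\dots,r-1$. In particular, $\Gamma^{1/2}=e_1=(1,0,\dots,0)^T$. The parameter is $\Theta_t=(H,C_t,\Lambda_t,\Pi_t)$, where
$$C_t=\int_0^t|\sigma_s|^2ds,\qquad \Lambda_t=\int_0^t\sigma_s\cdot\rho_s\,ds,\qquad \Pi_t=\int_0^t|\rho_s|^2ds.$$
Finally, let
$$\mu_n(H,C,\Lambda,\Pi)=e_1C+\Delta_n^{H-1/2}\Phi^H\Lambda+\Delta_n^{2H-1}\Gamma^H\Pi.$$

**Theorem 2.1.** *Under Assumption (CLT),*
$$\Delta_n^{1/2-2h}\big\{\widehat V^n_t-\mu_n(\Theta_t)\big\}\overset{\mathrm{st}}{\Longrightarrow}\mathcal Z_t \tag{2.2}$$
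*in the sense of functional stable convergence for the local uniform topology. The limit lives on a very good filtered extension. Given $\mathcal F$, it is a continuous centered Gaussian process with independent increments and covariance*
$$\overline{\mathbb E}[\mathcal Z^i_t\mathcal Z^j_t\mid\mathcal F]=c_{ij}\int_0^t|v_s|^4ds,\qquad c_{ij}=\sum_{l\in\mathbb Z}\Gamma^h_l\big(\Gamma^h_{l+i-j}+\Gamma^h_{l+i+j}\big).$$

For $H>\frac12$, we have $(c_{ij})=\operatorname{diag}(2,1,\dots,1)$, which gives Part 1 of [7, Theorem 2.1]. For $H<\frac12$, we obtain Part 2, since $c_{ij}=v^{H,0}_{ij}+\sum_{k\ge1}(v^{H,k}_{ij}+v^{H,k}_{ji})$ in the notation used there. (The last pair of indices is misprinted in [7]; compare [6].)

## 3. Semiparametric estimation

Fix $T>0$ and random symmetric positive definite $r\times r$ matrices $\mathcal W_n$. The generalized method of moments leads to the estimating function
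$$F_n(\theta)=\nabla_\theta\big|\mathcal W_n^{1/2}(\widehat V^n_T-\mu_n(\theta))\big|^2,\qquad\theta\in(0,1)\times\mathbb R^3.$$
A *sequence of roots* is a sequence of random vectors $\widehat\Theta^n$ with $\mathbb P(F_n(\widehat\Theta^n)=0)\to1$. As in [7, 15], the next theorem concerns the existence and local uniqueness of such a sequence. It does not give a rule for choosing among several roots.

Let $L_n=\log\Delta_n^{-1}$. If $H<\frac12$, set
$$J=(\Pi_T\partial_H\Gamma^H,e_1,\Phi^H,\Gamma^H),\qquad D_n=\begin{pmatrix}\Delta_n^{1/2}&0&0&0\\0&\Delta_n^{2H-1/2}&0&0\\0&0&\Delta_n^H&0\\2\Delta_n^{1/2}L_n\Pi_T&0&0&\Delta_n^{1/2}\end{pmatrix}.$$
If $H>\frac12$, set
$$J=(\Lambda_T\partial_H\Phi^H,e_1,\Phi^H,\Gamma^H),\qquad D_n=\begin{pmatrix}\Delta_n^{1-H}&0&0&0\\0&\Delta_n^{1/2}&0&0\\\Delta_n^{1-H}L_n\Lambda_T&0&\Delta_n^{1-H}&0\\0&0&0&\Delta_n^{3/2-2H}\end{pmatrix}.$$

**Theorem 3.1.** *Grant Assumption (CLT). Let $r\ge4$, and let $\mathcal W_n$ converge in probability to a positive definite, possibly random, matrix $\mathcal W$. Assume that $\Pi_T>0$ a.s. if $H<\frac12$ and that $\Lambda_T\ne0$ a.s. if $H>\frac12$.*

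1. *The matrix $E=J^T\mathcal WJ$ is invertible, and there is a sequence of roots with*
$$D_n^{-1}(\widehat\Theta^n-\Theta_T)\overset{\mathrm{st}}{\longrightarrow}E^{-1}J^T\mathcal W\mathcal Z_T. \tag{3.1}$$
*Any sequence of roots whose first coordinate tends to $H$ in probability equals $\widehat\Theta^n$ with probability tending to one.*
2. *If $H<\frac14$ (resp., $H>\frac34$), the same holds for the three-parameter problem in which the term containing $C$ (resp., $\Pi$) is deleted from $\mu_n$. The corresponding column of $J$, and row and column of $D_n$, are then deleted too.*

This contains Parts 1–4 of [7, Theorem 3.1], which require $r\ge5$. Since (3.1) holds for all $H\ne\frac12$, the four-parameter equation estimates the identifiable coordinates at the same rates as the three-parameter equation. This is the corrected form of Part 5.

## 4. Minimax lower bounds

Return to the Gaussian model of Theorem 1.1, observed at the times $i\Delta_n\le1$. We parametrize it by $\theta=(H,\sigma^2,\Lambda,\Pi)$ with $\Lambda=\lambda\sigma\rho$ and $\Pi=\rho^2$, ranging over the open set
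$$\Theta=\{H\in(0,1)\setminus\{\tfrac12\},\ \sigma^2>0,\ \Pi>0,\ 0<\Lambda^2<\sigma^2\Pi\}.$$

Theorems 2.1 and 3.1 apply to this model. It differs from (2.1) by the stochastic integral $P_t$ over $(-\infty,0]$, which is absolutely continuous with $\|P_t'\|_{L^2}\lesssim t^{H-1}$. For $H>\frac12$, this is an admissible drift. For $H<\frac12$, we have $\sum_{i\le T/\Delta_n}\|\Delta_i^nP\|_{L^2}\lesssim1$, and all increments are $O(\Delta_n^H)$ in $L^2$. Hence $P$ changes the left-hand side of (2.2) by $O_{\mathbb P}(\Delta_n^{1/2-H})$. We obtain the following rates $R_{n,k}$.

| $k$ | Parameter | $H<\frac12$ | $H>\frac12$ |
|---|---|---|---|
| 1 | $H$ | $\Delta_n^{1/2}$ | $\Delta_n^{1-H}$ |
| 2 | $\sigma^2$ | $\Delta_n^{2H-1/2}$ (if $H>\frac14$) | $\Delta_n^{1/2}$ |
| 3 | $\Lambda$ | $\Delta_n^H$ | $\Delta_n^{1-H}L_n$ |
| 4 | $\Pi$ | $\Delta_n^{1/2}L_n$ | $\Delta_n^{3/2-2H}$ (if $H<\frac34$) |

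**Theorem 4.1.** *Let $\theta_0\in\Theta$, and evaluate the table at $\theta_0$. There is $c>0$ such that, for every $k$ for which a rate is listed,*
$$\liminf_{n\to\infty}\ \inf_{\widehat\theta_n}\ \sup_{\theta\in\Theta:\,|\theta-\theta_0|\le1/L_n}\mathbb P_\theta\big(|(\widehat\theta_n-\theta)_k|\ge cR_{n,k}\big)\ge\tfrac38,$$
*where $\widehat\theta_n$ ranges over all measurable functions of the observations.*

## 5. Proof of Theorem 2.1

Fix $T$, write $\Delta=\Delta_n$ and $\underline s=\Delta[s/\Delta]$, and take $n$ large. Choose a stopping time $\tau$ such that $v,w,v^{(0)},\widetilde v$ are bounded by a constant on $[0,\tau]$ whenever $\tau>0$. The event $\Omega_0=\{\tau>T\}$ can be given probability arbitrarily close to one, so it suffices to prove stable convergence on $[0,T]$ in restriction to $\Omega_0$. We multiply the four processes by $1_{[0,\tau]}1_{\{\tau>0\}}$. They are now bounded, and nothing has changed on $\Omega_0\times[0,T]$. Conditions 3 and 4 will be used only in Step 4, and only on $\Omega_0$.

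Between grid points, the left-hand side of (2.2) varies by $O(\Delta^{1/2})$. We therefore call a process *negligible* if its maximum modulus over the grid points in $[0,T]$ tends to zero in probability on $\Omega_0$.

### Step 1: Removing the drift

By the stochastic Fubini theorem, $Y=Y_0+A+Y^\circ$, where $Y^\circ$ is the process (2.1) with $Y_0$, $a$ and $g_0$ equal to zero, and
$$A_t=\int_0^tb_s\,ds,\qquad b_s=a_s+\int_0^sg_0'(s-s')\rho_{s'}\cdot dB_{s'}.$$
The norm $\|b\|$ of the path $b$ in $L^2(0,T)$ is a.s. finite. The Burkholder–Davis–Gundy (BDG) inequality gives $\|Y^\circ_t-Y^\circ_s\|_{L^p}\lesssim|t-s|^h$ for every $p\ge2$. Hence $Y^\circ$ has a continuous version, and
$$\xi_n=\Delta^{1-2h}\Big(\sum_{i\le T/\Delta}(\Delta_i^nY^\circ)^2\Big)^{1/2}=O_{\mathbb P}(1).$$

Since $\sum_i(\Delta_i^nA)^2\le\Delta\|b\|^2$, products of two increments of $A$ contribute at most $\Delta^{3/2-2h}\|b\|^2\to0$ to a coordinate of (2.2). The contribution of the mixed products is bounded by
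$$\nu_n(b)=\Delta^{1/2-2h}\max_{m\le T/\Delta}\Big|\sum_{i=1}^{m-j}\big(\Delta_i^nA\,\Delta_{i+j}^nY^\circ+\Delta_i^nY^\circ\,\Delta_{i+j}^nA\big)\Big|.$$
This is a seminorm in the path $b$, and $\nu_n(b)\le2\xi_n\|b\|$ by Cauchy–Schwarz. If $b=1_{[0,c]}$, each of the two sums telescopes up to one term, so $\nu_n(b)\lesssim\Delta^{3/2-2h}\sup_{t\le T}|Y^\circ_t|\to0$.

In general, let $b^{(k)}$ be the step function obtained by averaging $b$ over $k$ equal subintervals. Then
$$\nu_n(b)\le\nu_n(b^{(k)})+2\xi_n\|b-b^{(k)}\|.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\nu_n(b)\to0$ in probability. From now on, $Y=Y^\circ$.

### Step 2: Completing the sample

Let $\kappa_\alpha(x)=K_\alpha^{-1}(x_+^{\alpha-1/2}-(x-1)_+^{\alpha-1/2})$, with $\kappa_{1/2}=1_{(0,1]}$. Then $|\kappa_\alpha(x)|\lesssim x^{\alpha-3/2}$ for $x\ge2$, and
$$\int_{\mathbb R}\kappa_\alpha(x)\kappa_\alpha(x+j)\,dx=\Gamma_j^\alpha,\qquad\int_0^1\{\kappa_H(x+j)+\kappa_H(x-j)\}\,dx=\Phi_j^H. \tag{5.1}$$
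The first identity is the covariance of fractional Gaussian noise in the Mandelbrot–van Ness representation. The second follows by direct integration. Put
$$\varepsilon=\Delta^{|H-1/2|},\qquad k_1=\kappa_h,\qquad k_2=\varepsilon\,\kappa_{H\vee1/2}\,1_{(0,T/\Delta]},\qquad(u^1,u^2)=(v,w).$$
The tails $\beta_p(l)=(\int_l^\infty k_p(x)^2dx)^{1/2}$ satisfy $\beta_1(0)=1$, $\beta_2(0)\le\varepsilon$ and
$$\sum_{l\ge0}\beta_p(l)^2\le\int_0^\infty(1+x)k_p(x)^2\,dx\lesssim1,\qquad p=1,2. \tag{5.2}$$
Indeed, $\int(1+x)\kappa_\alpha(x)^2dx$ is finite for $\alpha\le\frac12$. In the remaining case, where $p=2$ and $H>\frac12$, the integral is $\lesssim\Delta^{2H-1}(1+\int_1^{T/\Delta}x^{2H-2}dx)\lesssim1$. Thus the small size of the smoother component compensates for its long memory.

For $i\in\mathbb Z$ and $t\le T$, define the continuous martingales
$$X_i(t)=\Delta^{-1/2}\sum_{p=1}^2\int_0^tk_p(i-s/\Delta)\,u^p_s\cdot dB_s.$$
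They vanish for $i\le0$, and $X_i(t)=\Delta^{-h}\Delta_i^nY$ for $1\le i\le t/\Delta$. The completed statistic is
$$S_j(t)=\Delta^{1/2}\sum_{i\in\mathbb Z}X_i(t)X_{i+j}(t).$$
At a grid point $t=m\Delta$, it differs from $\Delta^{1/2-2h}\widehat V^n_{j,t}$ by at most $\Delta^{1/2}U_m$, where $U_m=\sum_{i>m-r}X_i(m\Delta)^2$. By the Minkowski and BDG inequalities and (5.2),
$$\|U_m\|_{L^4}\le\sum_{i>m-r}\|X_i(m\Delta)\|_{L^8}^2\lesssim\sum_{p=1}^2\sum_{l>-r}\beta_p(l)^2\lesssim1.$$
Therefore $\mathbb E[\max_{m\le T/\Delta}(\Delta^{1/2}U_m)^4]\lesssim\Delta$, and the difference is negligible.

### Step 3: Itô's formula and the martingale part

Let $\mathcal H$ be the Hilbert space of functions $Q$ on $\{(x,y):y<x\}$ with $Q(x+1,y+1)=Q(x,y)$ and
$$\|Q\|_{\mathcal H}^2=\int_0^1\int_{-\infty}^xQ(x,y)^2\,dy\,dx<\infty.$$
For $Q\in\mathcal H$ and bounded predictable $u,u'$, set
$$\Psi^n_s(Q,u')=\Delta^{-1/2}\int_0^sQ\Big(\frac s\Delta,\frac{s'}\Delta\Big)u'_{s'}\cdot dB_{s'},\qquad I^n_t(Q,u,u')=\int_0^t\Psi^n_s(Q,u')\,u_s\cdot dB_s.$$
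Doob's inequality, Itô's isometry and periodicity give
$$\mathbb E\Big[\sup_{t\le T}I^n_t(Q,u,u')^2\Big]\lesssim\mathbb E\int_0^T\Psi^n_s(Q,u')^2ds\lesssim\Delta\lceil T/\Delta\rceil\|Q\|_{\mathcal H}^2\lesssim\|Q\|_{\mathcal H}^2. \tag{5.3}$$

The kernels we need are
$$P^{pq}_j(x,y)=\sum_{i\in\mathbb Z}k_p(i-x)k_q(i+j-y),\qquad Q^{pq}_j=P^{pq}_j+P^{pq}_{-j},\qquad\phi^{pq}_j(x)=\tfrac12Q^{pq}_j(x,x).$$
Write $\chi_p(l)=\int k_p(x)k_p(x+l)\,dx$. Multiplying two of the series and grouping terms by the difference $l$ of their summation indices, we find
$$\int_0^1\int_{\mathbb R}P^{pq}_jP^{pq}_{j'}\,dy\,dx=\sum_{l\in\mathbb Z}\chi_p(l)\chi_q(l+j'-j). \tag{5.4}$$
Since $|\chi_p(l)|\le\beta_p(0)\beta_p(|l|)$, Cauchy–Schwarz and (5.2) bound this sum by a constant times $\beta_p(0)\beta_q(0)$. The same bound holds with $|k_p|$ and $|k_q|$ in place of $k_p$ and $k_q$. This justifies (5.4) and shows that the series defining $Q^{pq}_j$ converges in $L^2$ on bounded sets. By Cauchy–Schwarz, the series defining the $1$-periodic function $\phi^{pq}_j$ converges in $L^1(0,1)$. We record the bounds
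$$\|Q^{pq}_j\|_{\mathcal H}^2+\|\phi^{pq}_j\|_{L^1(0,1)}\lesssim\begin{cases}1&\text{if }p=q=1,\\ \varepsilon&\text{otherwise.}\end{cases} \tag{5.5}$$

We may thus apply Itô's product formula to $X_iX_{i+j}$ and sum over $i$. This yields the exact identity
$$S_j(t)=\sum_{p,q=1}^2I^n_t(Q^{pq}_j,u^p,u^q)+\sum_{p,q=1}^2\Delta^{-1/2}\int_0^t\phi^{pq}_j(s/\Delta)\,u^p_s\cdot u^q_s\,ds. \tag{5.6}$$
By (5.3) and (5.5), all terms in the first sum are negligible except the one with $p=q=1$.

The kernels $Q^{11}_j$ do not depend on $n$ and are symmetric in $(x,y)$. By symmetry and periodicity, the integral of $Q^{11}_iQ^{11}_j$ over $(0,1)\times\mathbb R$ splits equally between $\{y<x\}$ and $\{y>x\}$. As $\chi_1(l)=\Gamma^h_l$, formula (5.4) gives $\langle Q^{11}_i,Q^{11}_j\rangle_{\mathcal H}=c_{ij}$. Hence the first sum in (5.6) converges stably to $\mathcal Z$, jointly in $j$, by the following proposition. We prove it in Section 5.1.

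**Proposition 5.1.** *Let $v$ be bounded and predictable, and let $Q_0,\dots,Q_{r-1}\in\mathcal H$. Then $(I^n(Q_j,v,v))_j$ converges stably, as a process, to a continuous limit on a very good filtered extension. Given $\mathcal F$, the limit is centered Gaussian with independent increments and covariance $\langle Q_i,Q_j\rangle_{\mathcal H}\int_0^t|v_s|^4ds$.*

### Step 4: Averaging the periodic weights

The mean of $\phi^{pq}_j$ over a period is $\overline\phi{}^{pq}_j=\frac12\int k_p(x)\{k_q(x+j)+k_q(x-j)\}\,dx$. By (5.1),
$$\overline\phi{}^{11}_j=\Gamma^h_j,\qquad\overline\phi{}^{12}_j=\overline\phi{}^{21}_j=\tfrac12\varepsilon\Phi^H_j,\qquad\overline\phi{}^{22}_j=\varepsilon^2\Gamma_j^{H\vee1/2}+O(\Delta).$$
The error comes from the cutoff in $k_2$. It is present only for $H>\frac12$ and is at most $\varepsilon^2\int_{T/\Delta-r}^\infty\kappa_H^2\lesssim\Delta$. Replacing the weights by their means therefore turns the second sum in (5.6) into $\Delta^{1/2-2h}\mu_n(\Theta_t)_j+O(\Delta^{1/2})$, which is the required centering.

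Let $\widetilde\phi=\phi^{pq}_j-\overline\phi{}^{pq}_j$. Since $\widetilde\phi(\cdot/\Delta)$ integrates to zero over each sampling interval, the error of this replacement at a grid point $t$ equals
$$\Delta^{-1/2}\int_0^t\widetilde\phi(s/\Delta)\big(u^p_s\cdot u^q_s-u^p_{\underline s}\cdot u^q_{\underline s}\big)\,ds. \tag{5.7}$$
On $\Omega_0$, we have $v=v^{(0)}+M$ with $M=\int\widetilde v\,dB$. Boundedness and Condition 4 thus give $\mathbb E[1_{\Omega_0}|u^p_s-u^p_{\underline s}|]\lesssim\Delta^{1/2}$ for $p=1,2$. By (5.5), the maximum of (5.7) is then $O_{\mathbb P}(\varepsilon)$ on $\Omega_0$, unless $p=q=1$.

For $p=q=1$, we have on $\Omega_0$
$$\big||v_s|^2-|v_{\underline s}|^2-2v_{\underline s}\cdot(M_s-M_{\underline s})\big|\lesssim|v^{(0)}_s-v^{(0)}_{\underline s}|+|M_s-M_{\underline s}|^2.$$
The right-hand side has expectation $O(\Delta^\gamma)$ on $\Omega_0$, so it contributes $O_{\mathbb P}(\Delta^{\gamma-1/2})$. What remains of (5.7) is
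$$2\Delta^{-1/2}\sum_{0\le m<t/\Delta}v_{m\Delta}\cdot\int_{m\Delta}^{(m+1)\Delta}\widetilde\phi(s/\Delta)(M_s-M_{m\Delta})\,ds.$$
The summands are martingale differences with $L^2$-norm $O(\Delta^{3/2})$. By Doob's inequality, the maximum of this expression is $O_{\mathbb P}(\Delta^{1/2})$. Thus (5.7) is negligible in every case, and Theorem 2.1 follows. $\square$

### 5.1. Proof of Proposition 5.1

We use Jacod's theorem [13, Theorem 2-1] in the following form. Let $M^n$ be square-integrable vector martingales that are stochastic integrals with respect to $B$. Suppose that, for each $t$, we have $\langle M^n,B\rangle_t\to0$ and $\langle M^n,M^n\rangle_t\to\mathcal C_t$ in probability, where $\mathcal C$ is continuous. Then $M^n$ converges stably, as a process, to a continuous limit on a very good extension that is $\mathcal F$-conditionally centered Gaussian with independent increments and covariance $\mathcal C$. (The hypothesis in [13] on martingales orthogonal to $B$ holds trivially here.)

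By polarization, it suffices to show for a single $Q\in\mathcal H$, with $\Psi_s=\Psi^n_s(Q,v)$, that
$$\int_0^t\Psi_sv_s\,ds\overset{\mathbb P}{\longrightarrow}0,\qquad\int_0^t\Psi_s^2|v_s|^2ds\overset{\mathbb P}{\longrightarrow}\|Q\|_{\mathcal H}^2\int_0^t|v_s|^4ds. \tag{5.8}$$
By (5.3) and Cauchy–Schwarz, both integrals are continuous as maps from $\mathcal H$ to $L^1(\mathbb P)$, uniformly in $n$. We may therefore assume that $Q$ is bounded and vanishes for $x-y>\ell$, with $\ell$ fixed.

Set $v_s=0$ for $s<0$ and $\overline v_s=v_{s-\ell\Delta}$. Define $\overline\Psi_s$ like $\Psi_s$, but with $v_{s'}$ replaced by $\overline v_s$. Itô's isometry and the continuity of translations in $L^2$ give
$$\mathbb E\int_0^t\big\{(\Psi_s-\overline\Psi_s)^2+|v_s-\overline v_s|^2\big\}ds\lesssim\sup_{0\le\delta\le\ell\Delta}\mathbb E\int_0^t|v_s-v_{s-\delta}|^2ds\to0.$$
Given $\mathcal F_{(s-\ell\Delta)_+}$, the variable $\overline\Psi_s$ is centered normal with variance $q(s/\Delta)|\overline v_s|^2$. Here $q(x)=\int_{-\infty}^xQ(x,y)^2dy$ is bounded and $1$-periodic, with mean $\|Q\|_{\mathcal H}^2$. In particular, $\overline\Psi_s$ is bounded in $L^4$, so we may replace $(\Psi,v)$ by $(\overline\Psi,\overline v)$ on the left-hand sides of (5.8).

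The processes
$$\overline\Psi_s\overline v_s\qquad\text{and}\qquad\overline\Psi_s^2|\overline v_s|^2-q(s/\Delta)|\overline v_s|^4$$
are adapted, bounded in $L^2$, and centered given $\mathcal F_{(s-\ell\Delta)_+}$. Their values at times more than $\ell\Delta$ apart are thus uncorrelated, and their integrals over $[0,t]$ have second moment $O(\Delta)$. Finally,
$$\int_0^tq(s/\Delta)|\overline v_s|^4ds=\int_0^tq(s/\Delta)|v_s|^4ds+o_{\mathbb P}(1).$$
The last integral converges pathwise to $\|Q\|_{\mathcal H}^2\int_0^t|v_s|^4ds$. This is clear if $|v|^4$ is a step function, and it follows in general by approximation in $L^1(0,t)$. This proves (5.8). $\square$

## 6. Proofs of Theorems 1.1, 3.1 and 4.1

**Proof of Theorem 1.1.** The process $Y$ is centered Gaussian with stationary increments, and $\operatorname{Cov}(B_t,B(H)_t)=\lambda K_H^{-1}\int_0^t(t-s)^{H-1/2}ds$. With $\Lambda=\lambda\sigma\rho$, this gives
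$$\mathbb E[Y_t^2]=\sigma^2t+\Lambda\Phi_0^Ht^{2\overline H}+\rho^2t^{2H}.$$
As in [7], the identity in law follows. Moreover, the increments with step $\Delta$ have autocovariance
$$c_n(l)=\sigma^2\Delta1_{\{l=0\}}+\Lambda\Delta^{2\overline H}\Phi^H_l+\rho^2\Delta^{2H}\Gamma^H_l. \tag{6.1}$$

Take $\Delta=T/n$. The bound $|\Gamma^\alpha_l|\lesssim(1+|l|)^{2\alpha-2}$ gives
$$\sum_{|l|\le n}c_n(l)^2\lesssim\Delta^2+\Delta^{2H+1}+\Delta^{4H}\sum_{l=1}^nl^{4H-3}\lesssim\Delta^{4h}.$$
By the Gaussian fourth-moment formula, $\operatorname{Var}(\widehat V^n_{j,T})\le2n\sum_{|l|\le n}c_n(l)^2\lesssim\Delta^{4h-1}$. Because $2h>H$, we obtain
$$\widehat V^n_{j,T}=(n-j)c_n(j)+o_{\mathbb P}(\Delta^{H-1/2}). \tag{6.2}$$
This also holds when $\sigma=0$ or $\rho=0$.

Let $\lambda\ne0$ and consider the statistic
$$\Delta^{1/2-H}\big(\widehat V^n_{0,T}-\sigma^2T-\rho^2T\Delta^{2H-1}\big).$$
By (6.2), it tends to $\Lambda\Phi^H_0T\ne0$ under the law of $Y$. Under the laws of $\sigma B$ and $\rho B(H)$, it equals $-\rho^2T\Delta^{H-1/2}+o_{\mathbb P}(1)$ and $-\sigma^2T\Delta^{1/2-H}+o_{\mathbb P}(1)$, respectively, and hence tends to $0$ or $-\infty$. Passing to an a.s. convergent subsequence proves singularity.

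If $H<\frac12$, then $\widehat V^n_{0,T}\to\infty$, so $Y$ is not a semimartingale. If $H>\frac12$, we integrate the preceding increment, in the spirit of [18]. Let $\xi^n=\Delta^{1/2-H}\Delta_i^nY$ on $(i\Delta,(i+1)\Delta]$ for $1\le i<n$, and $\xi^n=0$ elsewhere. Since $Y$ is Hölder continuous of every order below $\frac12$, these simple predictable processes tend to zero uniformly a.s. For a semimartingale, this would force $\int_0^T\xi^n\,dY\to0$ in probability [17, Chapter II, Theorem 11]. But by (6.2),
$$\int_0^T\xi^n\,dY=\Delta^{1/2-H}\widehat V^n_{1,T}\overset{\mathbb P}{\longrightarrow}\Lambda\Phi^H_1T\ne0.\qquad\square$$

**Proof of Theorem 3.1.** *Rank of $J$.* In [7], the rank is checked by computer algebra. We use instead the classical count of zeros of exponential polynomials. The columns of $J$ span the same space as $\Gamma^{1/2},\Gamma^{\overline H},\Gamma^H$ and $\partial_\alpha\Gamma^\alpha$, where $\alpha=H$ or $\alpha=\overline H$. We have $\sum_{i,j=1}^k\Gamma^\alpha_{i-j}=k^{2\alpha}$ for every $\alpha$. A linear relation among the four vectors therefore produces a function
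$$(b_0+b_1y)e^{a_1y}+b_2e^{a_2y}+b_3e^{a_3y},$$
with distinct $a_1,a_2,a_3$, that vanishes at $y=\log1,\dots,\log4$. Divide by $e^{a_1y}$ and differentiate twice. By Rolle's theorem, the resulting combination of two exponentials has two zeros. Hence $b_2=b_3=0$, and then $b_0=b_1=0$. So $J$ has rank four and $E$ is invertible.

*Change of coordinates.* We absorb the powers of $\Delta=\Delta_n$ into the parameters. This is a nonlinear version of the nondiagonal rate matrices of [1, 15]. Let
$$m(\eta)=\eta_2e_1+\eta_3\Phi^{\eta_1}+\eta_4\Gamma^{\eta_1},$$
which does not depend on $n$, and write $\theta=(H',C,\Lambda,\Pi)$. If $H<\frac12$, put
$$\eta^n(\theta)=(H',\Delta^{1-2H}C,\Delta^{H'+1/2-2H}\Lambda,\Delta^{2H'-2H}\Pi),$$
$$x_n=\Delta^{1-2H}\widehat V^n_T,\qquad\eta^*=(H,0,0,\Pi_T),\qquad\delta_n=\Delta^{1/2}.$$
If $H>\frac12$, put
$$\eta^n(\theta)=(H',\Delta^{1/2-H}(C-C_T),\Delta^{H'-H}\Lambda,\Delta^{2H'-H-1/2}\Pi),$$
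$$x_n=\Delta^{1/2-H}(\widehat V^n_T-C_Te_1),\qquad\eta^*=(H,0,\Lambda_T,0),\qquad\delta_n=\Delta^{1-H}.$$
In both cases, $\eta^n$ is a diffeomorphism of $(0,1)\times\mathbb R^3$, and $x_n-m(\eta^n(\theta))$ is a fixed multiple of $\widehat V^n_T-\mu_n(\theta)$. Thus $F_n(\theta)=0$ if and only if $G(\eta^n(\theta),x_n,\mathcal W_n)=0$, where
$$G(\eta,x,W)=Dm(\eta)^TW(x-m(\eta)).$$
Moreover, $Dm(\eta^*)=J$ and $\overline\eta^n:=\eta^n(\Theta_T)\to\eta^*$. Theorem 2.1 says that $\delta_n^{-1}(x_n-m(\overline\eta^n))\to\mathcal Z_T$ stably.

*Existence and uniqueness.* At $(\eta^*,m(\eta^*),\mathcal W)$, we have $G=0$, $\partial_\eta G=-E$ and $\partial_xG=J^T\mathcal W$. For almost every $\omega$, the implicit function theorem therefore describes all zeros of $G$ near this point as $\eta=\varphi(x,W)$. The function $\varphi$ is $C^1$, and $\partial_x\varphi(m(\eta^*),\mathcal W)=E^{-1}J^T\mathcal W$.

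Let $\widehat\eta^n$ be a measurable choice of a zero of $G(\cdot,x_n,\mathcal W_n)$ nearest to $\eta^*$, with $\widehat\eta^n=\eta^*$ if there is none. Every subsequence has a further subsequence along which $(x_n,\mathcal W_n)\to(m(\eta^*),\mathcal W)$ a.s. Along it, we eventually have $\widehat\eta^n=\varphi(x_n,\mathcal W_n)$ and $\overline\eta^n=\varphi(m(\overline\eta^n),\mathcal W_n)$. Consequently, $\widehat\Theta^n=(\eta^n)^{-1}(\widehat\eta^n)$ is a sequence of roots, and the mean value theorem gives
$$\zeta^n:=\frac{\widehat\eta^n-\overline\eta^n}{\delta_n}=\big(E^{-1}J^T\mathcal W+o_{\mathbb P}(1)\big)\frac{x_n-m(\overline\eta^n)}{\delta_n}+o_{\mathbb P}(1)\overset{\mathrm{st}}{\longrightarrow}E^{-1}J^T\mathcal W\mathcal Z_T.$$

At any zero $\eta$, the last three equations in $G=0$ say that $(\eta_2,\eta_3,\eta_4)$ are the weighted least squares coefficients of $x_n$ on $e_1,\Phi^{\eta_1},\Gamma^{\eta_1}$. These vectors are independent at $\eta_1=H$, so $\eta_1\to H$ in probability implies $\eta\to\eta^*$ in probability. The uniqueness claim now follows from that in the implicit function theorem.

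*Return to the original coordinates.* We have $\widehat H^n-H=\delta_n\zeta^n_1$, and so
$$z_n:=\Delta^{H-\widehat H^n}=1+L_n\delta_n\zeta^n_1+o_{\mathbb P}(\delta_n).$$
In both cases, inverting $\eta^n$ gives
$$\widehat C^n=C_T+\Delta^{2h-1/2}\zeta^n_2,\qquad\widehat\Lambda^n=z_n(\Lambda_T+\Delta^{2h-H}\zeta^n_3),\qquad\widehat\Pi^n=z_n^2(\Pi_T+\Delta^{1/2+2h-2H}\zeta^n_4).$$
Now $L_n\delta_n=o(\Delta^H)$ if $H<\frac12$, and $L_n\delta_n=o(\Delta^{3/2-2H})$ if $H>\frac12$. It follows that $D_n^{-1}(\widehat\Theta^n-\Theta_T)=\zeta^n+o_{\mathbb P}(1)$, which proves Part 1.

For Part 2, delete $\eta_2$ if $H<\frac14$ and $\eta_4$ if $H>\frac34$. This changes $m(\overline\eta^n)$ by $\Delta^{1-2H}C_Te_1$ or $\Delta^{H-1/2}\Pi_T\Gamma^H$, respectively. Either change is $o(\delta_n)$, so the same proof applies. $\square$

**Remark 6.1.** Part 5 of [7, Theorem 3.1] concerns $H\notin[\frac14,\frac34]$. It asserts that the identifiable coordinates of *every* sequence of roots of $F_n$ have the limit law of the *three-parameter* problem. Both points fail, as the case $H>\frac34$ shows.

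First, $m(\eta^*)=m(\overline H,0,0,\Phi^H_0\Lambda_T)$, and $Dm$ has full rank at this second point too. The implicit function theorem then gives a sequence of roots whose first coordinate tends to $\overline H\ne H$.

Second, take $\mathcal W$ to be the inverse conditional covariance of $\mathcal Z_T$, which is diagonal. For the consistent root, the limiting conditional covariance of the first three coordinates is the upper left $3\times3$ block of $E^{-1}$. In the three-parameter problem, it is the inverse of the upper left block of $E$. These differ because $E_{24}=e_1^T\mathcal W\Gamma^H>0$.

We turn to the lower bounds. Fix $\theta_0=(H,\sigma^2,\Lambda,\Pi)$, and let $\Delta=\Delta_n$ and $N=[1/\Delta]$. Equip $[-\pi,\pi]$ with the measure $dx/2\pi$. For an even integrable function $f$, let $\mathcal T(f)$ be the $N\times N$ matrix with entries $\int f(x)e^{\mathrm i(j-k)x}\,dx/2\pi$. By [20, Proposition 7.2.9], we have $(\Gamma^\alpha_{j-k})_{j,k}=\mathcal T(f_\alpha)$ with
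$$f_\alpha(x)=2\Gamma(2\alpha+1)\sin(\pi\alpha)(1-\cos x)\sum_{l\in\mathbb Z}|x+2\pi l|^{-2\alpha-1}.$$
Hence, locally uniformly in $\alpha\in(0,1)$,
$$f_\alpha(x)\asymp|x|^{1-2\alpha},\qquad|\partial_\alpha f_\alpha(x)|\lesssim|x|^{1-2\alpha}(1+|\log|x||). \tag{6.3}$$
By (6.1), the normalized increments $\Delta^{-h}\Delta_i^nY$ have covariance matrix
$$\Sigma=\Delta^{-2h}\,\mathcal T\big(\sigma^2\Delta f_{1/2}+\Lambda\Phi^H_0\Delta^{2\overline H}f_{\overline H}+\Pi\Delta^{2H}f_H\big). \tag{6.4}$$
Since $|\lambda|<1$, regressing either driving Brownian motion on the other exhibits a nonzero multiple of a (fractional) Brownian motion of index $h$ as an independent summand of $Y$. Thus $\Sigma\ge\mathcal T(f)$ in the positive semidefinite order, where $f(x)=c_0|x|^{1-2h}$ for some $c_0>0$.

Write $\|\psi\|_\Sigma$ for the Frobenius norm of $\Sigma^{-1/2}\mathcal T(\psi)\Sigma^{-1/2}$. In [7], such norms are bounded through the trace asymptotics of [14]; finer likelihood expansions are developed in [2, 9]. For rates, the Schwarz inequality for positive maps (cf. [5]) suffices.

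**Lemma 6.2.** *If $\psi$ is even and $|\psi(x)|\le|x|^\beta$ with a fixed $\beta>\frac12-2h$, then $\|\psi\|_\Sigma\lesssim\Delta^{-1/2}$.*

*Proof.* Choose conjugate exponents $p,q$ with $1-2h<1/p<1\wedge(2h+2\beta)$. Then $1/f\in L^p$, and $\psi^2/f$ is bounded in $L^q$. For $y,z\in\mathbb R^N$, Cauchy–Schwarz in the integral defining $\mathcal T$ gives
$$(y^T\mathcal T(\psi)z)^2\le(y^T\mathcal T(f)y)(z^T\mathcal T(\psi^2/f)z)\le(y^T\Sigma y)(z^T\mathcal T(\psi^2/f)z).$$
Taking $y=\Sigma^{-1}\mathcal T(\psi)z$ yields $\mathcal T(\psi)\Sigma^{-1}\mathcal T(\psi)\le\mathcal T(\psi^2/f)$. The same argument with $\psi=1$ yields $\Sigma^{-1}\le\mathcal T(1/f)$. The trace of a product of two positive semidefinite matrices is monotone in each factor. Let $\mathcal K_N$ be the Fejér kernel, which is nonnegative with integral one. Then the inequalities of Hölder and Young give
$$\|\psi\|_\Sigma^2\le\operatorname{tr}\big[\mathcal T(1/f)\mathcal T(\psi^2/f)\big]=N\int\frac1f\Big(\mathcal K_N*\frac{\psi^2}f\Big)\frac{dx}{2\pi}\le N\|1/f\|_{L^p}\|\psi^2/f\|_{L^q}.\qquad\square$$

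**Proof of Theorem 4.1.** As in [7], we use the two-point method [21, Chapter 2]. Keep the normalization $\Delta^{-h}$ fixed, and suppose that an alternative $\theta_n$ changes $\Sigma$ to $\Sigma+\mathcal T(\psi)$ with $\|\psi\|_\Sigma\le\frac12$. In terms of the eigenvalues $s_i$ of $\Sigma^{-1/2}\mathcal T(\psi)\Sigma^{-1/2}$, the Kullback–Leibler divergence is
$$\tfrac12\sum_i\{s_i-\log(1+s_i)\}\le\tfrac12\sum_is_i^2\le\tfrac18.$$
By Pinsker's inequality, the total variation distance is at most $\frac14$. Under one of the two laws, any estimator therefore errs in coordinate $k$ by at least $\frac12|(\theta_n-\theta_0)_k|$ with probability at least $\frac38$.

It remains to find, for each $k$ and small $\delta>0$, an alternative with $\|\psi\|_\Sigma\lesssim\delta$ and $|(\theta_n-\theta_0)_k|\gtrsim\delta R_{n,k}$, with constants independent of $\delta$. The alternatives below approach $\theta_0$ at a polynomial rate in $\Delta$, so they are admissible for large $n$.

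*Changing one scale parameter.* Add $\delta\Delta^{1/2+2h-2\alpha}$ to $\sigma^2$, $\Lambda$ or $\Pi$, where $\alpha=\frac12$, $\overline H$ or $H$, respectively. By (6.3) and (6.4), $|\psi|\lesssim\delta\Delta^{1/2}|x|^{1-2\alpha}$. Lemma 6.2 applies when $\alpha<h+\frac14$, which holds in all cases listed in the table. This settles $\sigma^2$, as well as $\Lambda$ for $H<\frac12$ and $\Pi$ for $H>\frac12$.

*Changing $H$.* Let $u=\delta R_{n,1}$. Compensating the scales as in [7], take
$$\theta_n=(H+u,\ \sigma^2,\ \Delta^{-u}\Lambda,\ \Delta^{-2u}\Pi).$$
This moves $H$ by $u$, and it moves $\Lambda$ and $\Pi$ by at least a constant times $uL_n$. These are the remaining rates. Here $\psi=\psi_1+\psi_2$, with
$$\psi_1=\Lambda\Delta^{2\overline H-2h}\big(\Phi^{H+u}_0f_{\overline H+u/2}-\Phi^H_0f_{\overline H}\big),\qquad\psi_2=\Pi\Delta^{2H-2h}(f_{H+u}-f_H).$$
Fix $0<\epsilon<H\wedge(1-H)$. For large $n$, the mean value theorem and (6.3) give
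$$|\psi_1|\lesssim\delta\Delta^{1/2}|x|^{1/2-H-\epsilon},\qquad|\psi_2|\lesssim\delta\Delta^{H\vee1/2}|x|^{1-2H-\epsilon}.$$
Lemma 6.2 yields $\|\psi_1\|_\Sigma\lesssim\delta$, and also $\|\psi_2\|_\Sigma\lesssim\delta$ if $H<\frac12$.

If $H>\frac12$, then $\psi_21_{\{|x|\ge\Delta\}}$ satisfies the same bound as $\psi_1$. The rest of $\psi_2$ has $L^1$-norm $\lesssim\delta\Delta^{2-H-\epsilon}\le\delta\Delta$, and this bounds each of the $N^2$ entries of its Toeplitz matrix. Since $\Sigma\ge c_0I$ in this case, we again obtain $\|\psi_2\|_\Sigma\lesssim\delta$. $\square$
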